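\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rest}{{\restriction}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\Fn}{{\rm Fn}}
\newcommand{\Col}{{\rm Col}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bbM}{{\mathbb M}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\bbT}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Assumption}

\begin{document}

\title{Real-valued Kurepa families without weak Kurepa trees}
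\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A real-valued Kurepa family is a subset of $\ell_\infty(\omega_1)$ of norm
density at least $\aleph_2$ whose restriction to every countable set of
coordinates is norm separable. For two-valued functions this is the
classical notion. From an inaccessible cardinal we construct a model which
has a real-valued Kurepa family but no weak Kurepa trees, and over which no
ccc forcing notion of size $\aleph_1$ adds a weak Kurepa tree. The
inaccessible cardinal is necessary.
\end{abstract}

\maketitle

\section{Introduction}
A tree of height $\omega_1$ with at least $\aleph_2$ cofinal branches is a
{\em Kurepa tree\/} if its levels are countable, and a {\em weak Kurepa
tree\/} if it has $\aleph_1$ nodes. Solovay showed that Kurepa trees exist
unless $\omega_2$ is inaccessible in $L$ (see \cite[Chapter 27]{Je03}).
Starting from an inaccessible cardinal, Silver \cite{Si71} obtained a model
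without Kurepa trees and Mitchell \cite{Mi72} obtained one without weak
Kurepa trees.

A Kurepa tree is essentially a set of $\aleph_2$ functions from $\omega_1$
to $\{0,1\}$ having only countably many restrictions to each countable
ordinal. For real functions it is natural to measure size by density in the
supremum norm. We say that $\cF\subseteq\ell_\infty(\omega_1)$ is a {\em
real-valued Kurepa family\/} if the norm density of $\cF$ is at least
$\aleph_2$, while
\[\cF\rest\delta=\{f\rest\delta:f\in\cF\}\]
is a separable subset of $\ell_\infty(\delta)$ for every $\delta<\omega_1$.
Separability of all countable restrictions is a familiar condition in Banach
space theory. For pointwise compact sets it characterizes fragmentability by
the norm (Namioka \cite{Na87}), and for the dual ball of a space it is the
Asplund property. The dual of an Asplund space has the same density as the
space itself. Real-valued Kurepa families are exactly what obstructs the
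analogous statement, at $\aleph_1$, for subspaces of the dual.

\begin{proposition}
\label{forms}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a real-valued Kurepa family.
\item[(b)] There are a Banach space $X$ of density $\aleph_1$ and a closed
subspace $Y\subseteq X^*$ of density at least $\aleph_2$ such that
$\{y\rest E:y\in Y\}$ is norm separable for every separable subspace
$E\subseteq X$.
\item[(c)] There is a non-decreasing sequence $\langle
d_\xi:\xi<\omega_1\rangle$ of separable pseudometrics on $\omega_2$, with
values in $[0,1]$, such that for all $x\neq y$ we have $d_\xi(x,y)=1$ for
some $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)$\Rightarrow$(b)\quad Take $X=\ell_1(\omega_1)$ and let $Y$ be the closed
linear span of the family. Every separable subspace of $X$ lies in some
$\ell_1(\delta)$.
\medskip

\noindent (b)$\Rightarrow$(c)\quad Write $X$ as an increasing union of
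separable subspaces $X_\xi$, $\xi<\omega_1$. By the Riesz lemma there are
$f_x\in Y$ (for $x<\omega_2$) with mutual distances greater than $1/2$. Put
$d_\xi(x,y)=\min\big(1,2\|(f_x-f_y)\rest X_\xi\|\big)$.
\medskip

\noindent (c)$\Rightarrow$(a)\quad Let $D_\xi$ be countable and
$d_\xi$--dense, and let $I=\{(\xi,t):\xi<\omega_1,\ t\in D_\xi\}$. Define
$f_x\in\ell_\infty(I)$ by $f_x(\xi,t)=d_\xi(x,t)$. On the set $\{(\xi,t)\in
I:\xi\leq\delta\}$ the uniform distance between $f_x$ and $f_y$ equals
$d_\delta(x,y)$. Since $|I|=\aleph_1$, the family $\{f_x:x<\omega_2\}$ is as
required.
\end{proof}

The question we answer is whether real values give anything new:
\begin{quotation}
If there is a real-valued Kurepa family, must there be a Kurepa tree, or at
least a weak Kurepa tree?
\end{quotation}
We do not know of a place where this has been asked in print, so we make no
claim to be solving a problem from the literature. Silver's model does not
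decide the matter, because his argument adapts to real functions.

\begin{proposition}
\label{silver}
If $\kappa$ is inaccessible and $G\subseteq\Col(\omega_1,{<}\kappa)$ is
generic, then there are no real-valued Kurepa families in $V[G]$.
\end{proposition}

\begin{proof}
Suppose that $\cF\rest\delta$ lies in the closure of a countable set
$S_\delta\subseteq\ell_\infty(\delta)$, for each $\delta<\omega_1$. The
sequence of these sets belongs to an intermediate model $V[G_\gamma]$,
$\gamma<\kappa$, and $V[G]$ is a $\sigma$--closed extension of this model.
It suffices to show that $\cF\subseteq V[G_\gamma]$.

Work in $V[G_\gamma]$ and let $q$ force that $\dot f$ is a new function with
$\dot f\rest\delta$ in the closure of $S_\delta$ for all $\delta$. Call a
condition {\em $n$--thin\/} if no two of its extensions force values
differing by more than $2^{-n}$ at one coordinate. A condition which is
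$n$--thin for all $n$ decides $\dot f$. So, by $\sigma$--closure, there are
$n$ and an extension of $q$ which has no $n$--thin extensions. Starting from
it, build a binary tree of conditions, with a disagreement greater than
$2^{-n}$ at each splitting. Let $\delta$ exceed all the coordinates used,
and extend each branch to a condition deciding $\dot f\rest\delta$. We get
uncountably many points in the closure of $S_\delta$ with mutual distances
greater than $2^{-n}$, which is impossible.
\end{proof}

Our main result, Theorem \ref{main}, gives a negative answer in a strong
form. Relative to an inaccessible cardinal, it is consistent that
\begin{itemize}
\item there is a real-valued Kurepa family, but
\item there are no weak Kurepa trees, and no ccc forcing notion of size at
most $\aleph_1$ adds one.
\end{itemize}

Connectedness has to play a role here. Given pseudometrics as in
\ref{forms}(c) and $\varepsilon>0$, the $\varepsilon$--chain components of
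the spaces $(\omega_2,d_\xi)$ form a tree with countable levels. If this
tree is not Kurepa, then some $\aleph_2$ points are joined by
$\varepsilon$--chains at every level. We therefore force with the open
subsets of a {\em convex\/} set of sequences of pseudometrics. The chain
condition shows that, below a suitable condition, a name for a branch
through an old tree does not notice uniformly small movements of the new
points. By convexity it does not notice large movements either, and so the
branch is old.

The chain condition comes from $\square_{\omega_1}$. Jensen showed that this
principle yields a ccc forcing notion adding a Kurepa tree (see
\cite{JS90}), and Veli\v{c}kovi\'c \cite{Ve92} obtained one from
Todorcevic's function $\rho$; see also \cite[Chapter 7]{To07}. Our forcing
is a metric relative of the latter. Restrictions of the tree forcing to
initial segments of $\omega_2$ were studied by Lamei Ramandi and Todorcevic
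\cite{LT20}. The closest result in spirit that we know is due to Krueger and
Stejskalov\'a \cite{KS25}, who separated another consequence of Kurepa's
hypothesis, the existence of a strongly non-saturated Aronszajn tree, from
the existence of weak Kurepa trees. The new ingredient in the present paper
is the convexity argument of Section 4.
\bigskip

\noindent{\bf Notation}:\qquad We follow Jech \cite{Je03}, with these
conventions.
\begin{enumerate}
\item The letters $\xi,\zeta,\delta,\nu$ denote countable ordinals, and
$x,y,u,v,w,\alpha,\beta$ denote ordinals below $\omega_2$.
\item A {\em branch\/} of a tree of height $\omega_1$ is a cofinal branch. We
view it as the function listing its nodes level by level.
\item $\Fn(I,2)$ is the set of finite partial functions from $I$ to $2$.
\item Forcing names carry a dot. If $\bbP'$ is a complete subforcing of
$\bbP$ and $H'\subseteq\bbP'$ is generic, then $\bbP/H'$ consists of the
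conditions in $\bbP$ compatible with all members of $H'$.
\end{enumerate}

\section{Two Classical Tools}
We need Todorcevic's function $\rho$ on $\omega_2$ and Mitchell's collapse.
The ideas in this section are known. We prove the lemmas in the exact forms
used later.

\subsection{The function $\rho$}
Let $\langle C_y:y<\omega_2\rangle$ be a $\square_{\omega_1}$--sequence. Thus
$C_{y+1}=\{y\}$; for limit $y$ the set $C_y$ is a club in $y$ of order type
at most $\omega_1$; and $C_x=C_y\cap x$ whenever $x$ is a limit point of
$C_y$.

\begin{definition}[See {\cite[Section 7.3]{To07}}]
\label{rhodef}
For $x<y$ let $\Lambda(x,y)$ be the largest limit point of $C_y$ which is at
most $x$, or $0$ if there is none. The set $C_y\cap[\Lambda(x,y),x)$ is
finite. Put $\rho(x,x)=0$, and for $x<y$ let $\rho(x,y)$ be the maximum of
the ordinals
\[\otp(C_y\cap x),\qquad \rho\big(x,\min(C_y\setminus x)\big),\qquad
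\rho(w,x)\ \mbox{ for }w\in C_y\cap[\Lambda(x,y),x).\]
We also write $\rho(y,x)$ for $\rho(x,y)$. The {\em walk from $y$ to $x$\/}
is the sequence $y=y_0>\ldots>y_n=x$ given by
$y_{k+1}=\min(C_{y_k}\setminus x)$.
\end{definition}

\begin{proposition}[See {\cite[Section 7.3]{To07}}]
\label{rhobasic}
The values of $\rho$ are countable ordinals, and:
\begin{enumerate}
\item the set $\{x<y:\rho(x,y)\leq\delta\}$ is countable, for all
$y<\omega_2$ and $\delta<\omega_1$;
\item if $u\leq v\leq w$, then
\[\rho(u,w)\leq\max\big(\rho(u,v),\rho(v,w)\big)\quad\mbox{and}\quad
\rho(u,v)\leq\max\big(\rho(u,w),\rho(v,w)\big).\]
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{few}
For each $\gamma<\omega_2$ the set $\{\rho(\cdot,y)\rest\gamma:\gamma\leq
y<\omega_2\}$ has size at most $\aleph_1$.
\end{lemma}

\begin{proof}
Let $y_0>\ldots>y_n$ be the walk from $y$ to $\gamma$. For $x<\gamma$ and
$k<n$, the ordinal $\min(C_{y_k}\setminus x)$ either belongs to
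$C_{y_k}\cap\gamma$ or equals $y_{k+1}$. So Definition \ref{rhodef} computes
$\rho(\cdot,y_k)\rest\gamma$ from $C_{y_k}\cap\gamma$,
$\rho(\cdot,y_{k+1})\rest\gamma$ and the values of $\rho$ below $\gamma$.
Hence $\rho(\cdot,y)\rest\gamma$ is determined by $\langle
C_{y_k}\cap\gamma:k<n\rangle$. Each term of this sequence is a finite subset
of $\gamma$, or the union of such a set with some $C_x$, $x\leq\gamma$. This
leaves at most $\aleph_1$ possibilities.
\end{proof}

The next lemma is a version of Todorcevic's unboundedness property of $\rho$
(cf.\ \cite[Chapter 7]{To07}).

\begin{lemma}
\label{delta}
Let $\langle F_i:i<\omega_1\rangle$ be a $\Delta$--system of finite subsets
of $\omega_2$ with root $R$, and let $\delta<\omega_1$. Then there are
$i\neq j$ such that for all $x\in F_i\setminus R$ and $y\in F_j\setminus R$,
\[\rho(x,y)>\delta\quad\mbox{ and }\quad \rho(x,y)\geq\rho(x,w)\ \mbox{ for
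every }w\in R.\]
\end{lemma}

\begin{proof}
Passing to a subsequence, assume that $F_i\setminus R=\{x^l_i:l<n\}$, where
each sequence $\langle x^l_i:i<\omega_1\rangle$ is strictly increasing. Take
a countable $N\prec H(\omega_3)$ containing these sequences, $R$, $\delta$
and the square sequence. Put $j=N\cap\omega_1$. Fix $l<n$ and $y\in
F_j\setminus R$, and write $x_i$ for $x^l_i$. It is enough to show that the
pair $x_i,y$ satisfies the conclusion for all sufficiently large $i<j$.

Let $s=\sup_{i<\omega_1}x_i$ and $s'=\sup_{i<j}x_i$. Then $s'=\sup(N\cap s)$
is a limit point of $C_s$. Let $\nu<j$ bound $\delta$ and all $\rho(w,s)$,
$w\in R$. By \ref{rhobasic}(1) and elementarity, for large $i<j$ we have
$\rho(x_i,s)>\nu$ and $R\cap s\subseteq x_i$. For such $i$,
\ref{rhobasic}(2) gives $\rho(x_i,w)\leq\rho(x_i,s)$ for every $w\in R$ (use
the first inequality if $w\geq s$ and the second if $w<s$). It remains to
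prove that
\begin{enumerate}
\item[$(*)$] $\rho(x_i,y)\geq\rho(x_i,s)$ for all sufficiently large $i<j$.
\end{enumerate}

\noindent{\sc Case 1}:\quad $y<s'$.\\
For large $i<j$ we have $y<x_i$. Also $y\notin N$, as $j$ is definable from
$y$ and the $\Delta$--system. By \ref{rhobasic}(1), every $x<x_i$ with
$\rho(x,x_i)<j$ lies in $N$. Hence $\rho(y,x_i)\geq j>\rho(x_i,s)$.
\smallskip

\noindent{\sc Case 2}:\quad $y\geq s'$.\\
In the walk from $y$ to $s'$, let $y_m$ be the first term such that
$C_{y_m}\cap s'$ is unbounded in $s'$. If $x<s'$ is above all the sets
$C_{y_k}\cap s'$ for $k<m$, then $\min(C_{y_k}\setminus x)=y_{k+1}$ for
$k<m$, and so $\rho(x,y)\geq\rho(x,y_m)$. Since $C_{y_m}\cap
s'=C_{s'}=C_s\cap s'$, Definition \ref{rhodef} gives
$\rho(x,y_m)=\rho(x,s)$.
\end{proof}

\subsection{Mitchell's collapse}
Assume GCH and let $\kappa$ be inaccessible.

\begin{definition}
For $\gamma\leq\kappa$, a condition in $\bbM_\gamma$ is a pair $(a,t)$ such
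that
\begin{itemize}
\item $a\in\Fn(\gamma,2)$, and $t$ is a function on a countable set of
uncountable cardinals below $\gamma$,
\item each $t(\mu)$ is a nice $\Fn(\mu,2)$--name for a member of
$\Col(\omega_1,\mu)$.
\end{itemize}
The condition $(a',t')$ extends $(a,t)$ if $a\subseteq a'$,
$\dom(t)\subseteq\dom(t')$, and $a'\rest\mu$ forces $t(\mu)\subseteq
t'(\mu)$ for all $\mu\in\dom(t)$.
\end{definition}

\begin{proposition}[See \cite{Mi72}, \cite{Ab83}]
\label{mitchell}
Let $G\subseteq\bbM_\kappa$ be generic and let $G_\gamma=G\cap\bbM_\gamma$.
\begin{enumerate}
\item $\bbM_\kappa$ is $\kappa$--cc, preserves $\omega_1$ and forces
$\kappa=\omega_2$.
\item For $\gamma<\kappa$, $\bbM_\gamma$ is a complete subforcing of size
less than $\kappa$. Every subset of $\omega_1$ in $V[G]$ belongs to some
$V[G_\gamma]$, $\gamma<\kappa$.
\item In $V[G_\gamma]$, the quotient $\bbM_\kappa/G_\gamma$ is equivalent to
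a projection of a product $\Fn(\kappa\setminus\gamma,2)\times\bbT$, where
$\bbT$ is $\sigma$--closed.
\end{enumerate}
\end{proposition}

The proof of the next lemma is Silver's argument in the form given by Unger
\cite{Un12}.

\begin{lemma}
\label{small}
In $V[G]$, every ccc forcing notion of size at most $\aleph_1$ forces that
there are no weak Kurepa trees.
\end{lemma}

\begin{proof}
Let $\bbS$ be such a forcing notion, let $K\subseteq\bbS$ be generic over
$V[G]$, and let $T\in V[G][K]$ be a tree of height $\omega_1$ on the set
$\omega_1$. We may assume that $\bbS$ and a name for $T$ are coded by a
subset of $\omega_1$. They then belong to $Y=V[G_\gamma]$, where
$\gamma=\mu^+$ for some regular uncountable $\mu<\kappa$. The forcing
$\bbM_\gamma$ is the product of a forcing of size $\mu$ and a forcing adding
$\mu^+$ Cohen reals. So CH fails in $Y$. Also, $\bbS$ is ccc in $Y$. The tree
$T$ has fewer than $\kappa$ branches in $Y[K]$, and we show that it has no
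others in $V[G][K]$.

By \ref{mitchell}(3) and the product lemma, $V[G][K]$ is contained in an
extension of $Y[K]$ by $\bbT$ followed by Cohen forcing. This extension
preserves $\omega_1$, by Easton's lemma. Cohen forcing has the Knaster
property, so it adds no branches. Suppose then that, in $Y$, a condition
$(s_*,t_*)\in\bbS\times\bbT$ with $s_*\in K$ forces that $\dot b$ is a branch
of $T$ which is not in the extension by $\bbS$ alone.

\begin{claim}
In $Y$, every extension $t$ of $t_*$ has extensions $t^0,t^1$ for which there
is a maximal antichain $A$ of extensions of $s_*$ with this property: for
each $s\in A$, the conditions $(s,t^0)$ and $(s,t^1)$ force different values
to $\dot b(\zeta_s)$, for some $\zeta_s<\omega_1$.
\end{claim}

\begin{proof}[Proof of the Claim]
Start with $t^0=t^1=t$ and add members to $A$ one at a time, strengthening
$t^0,t^1$ as we go and using $\sigma$--closure at limit steps. Suppose that
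an extension $s$ of $s_*$ is incompatible with all members chosen so far. As
$\dot b$ is new, there are extensions $(s',t')$ and $(s',t'')$ of $(s,t^0)$
forcing different values to some $\dot b(\zeta)$. Extend $(s',t^1)$ to a
condition $(s'',t''')$ deciding $\dot b(\zeta)$. Put $s''$ into $A$, replace
$t^1$ by $t'''$, and replace $t^0$ by one of $t',t''$ which gives a different
value. By the ccc, this process stops at a countable step.
\end{proof}

Iterate the Claim in $Y$ to get a binary tree of conditions in $\bbT$, and
let $\delta$ exceed the countably many levels $\zeta_s$ involved. For each
path $z\in{}^\omega2\cap Y$, let $t_z$ extend all the conditions along $z$.
In $Y[K]$, extend each $t_z$ to decide $\dot b(\delta)$. Distinct paths give
nodes with different predecessors. So $T$ has at least $\aleph_2$ nodes in
$Y[K]$, a contradiction.
\end{proof}

\section{Systems of pseudometrics and forcing a Kurepa family}
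In this section we define a ccc forcing notion which adds a sequence as in
\ref{forms}(c). The function $\rho$ prescribes a level by which two given
points must reach distance $1$.

\begin{hypothesis}
In this section and the next, $V$ satisfies $\square_{\omega_1}$ and $\rho$
is as in Definition \ref{rhodef}. No cardinal arithmetic is assumed.
\end{hypothesis}

\begin{definition}
\label{system}
A {\em system\/} on a set $a\subseteq\omega_2$ is a sequence $e=\langle
e_\xi:\xi<\omega_1\rangle$ such that
\begin{enumerate}
\item[$(\boxplus)_1$] each $e_\xi$ is a pseudometric on $a$ with values in
$[0,1]$,
\item[$(\boxplus)_2$] $e_\xi\leq e_\zeta$ whenever $\xi\leq\zeta$,
\item[$(\boxplus)_3$] $e_\xi(x,y)=1$ whenever $x\neq y$ and
$\rho(x,y)\leq\xi$.
\end{enumerate}
A system is {\em simple\/} if $a$ is finite and the system takes only
finitely many values, all rational.
\end{definition}

\begin{observation}
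\label{easy}
\begin{enumerate}
\item A system extends to any larger set, by putting each new point at
distance $1$ from all other points.
\item If $e$ is a system on a finite set and $0<m<\omega$, then $\lceil
me\rceil/m$ is a simple system within $1/m$ of $e$.
\item A simple system is described by finitely many ordinals and rationals:
its domain, its values, and the levels at which the values change.
\end{enumerate}
\end{observation}

\begin{definition}
A {\em demand\/} is a tuple $(\xi,x,y,I)$, where $\xi<\omega_1$,
$x,y<\omega_2$ and $I$ is an open real interval with rational endpoints. We
call $\xi$ its {\em level}. A system $e$ {\em satisfies\/} the demand if
$e_\xi(x,y)\in I$. For a set $p$ of demands, $\supp(p)$ is the set of the
points $x,y$ occurring in them.

The forcing notion $\bbP$ consists of all finite sets of demands which are
satisfied by some system. A condition $q$ extends $p$ if $q\supseteq p$.
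\end{definition}

Two conditions are compatible exactly when their union is a condition. By
\ref{easy}(2,3), a finite set of demands satisfied by a system in a generic
extension is also satisfied by a system in $V$.

Let $H\subseteq\bbP$ be generic. Densely often, a given value $e_\xi(x,y)$ is
confined to an arbitrarily short interval whose closure lies inside the
intervals demanded so far. So $H$ determines real numbers $d_\xi(x,y)$
satisfying all its demands. Each instance of
$(\boxplus)_1$--$(\boxplus)_3$ is a closed requirement on finitely many
values, so $d$ is a system on $\omega_2$. We call it the {\em generic
system}. A condition satisfied by $d$ is compatible with all members of $H$,
and therefore
\[H=\{p\in\bbP: d\mbox{ satisfies }p\}.\]

\begin{lemma}
\label{amalg}
Suppose that $p_i\in\bbP$ and $x_i<\omega_2$ for $i<\omega_1$, and let
$\delta<\omega_1$. Then for some $i\neq j$ there is a system $e$ satisfying
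$p_i\cup p_j$ with $e_\delta(x_i,x_j)=0$.
\end{lemma}

\begin{proof}
Let $e^i$ be a simple system on $F_i=\supp(p_i)\cup\{x_i\}$ satisfying $p_i$.
We may assume that the sets $F_i$ form a $\Delta$--system with root $R$.
Increasing $\delta$, we may also assume that it bounds $\rho$ on $R$. By
\ref{easy}(3), simple systems have only countably many isomorphism types at
the levels up to $\delta$. So, after thinning out, for all $i,j$ there is a
bijection from $F_j$ to $F_i$ which fixes $R$ pointwise, sends $x_j$ to
$x_i$, and carries $e^j_\xi$ to $e^i_\xi$ for all $\xi\leq\delta$.

Take $i,j$ given by Lemma \ref{delta}. Let $\tau:F_i\cup F_j\longrightarrow
F_i$ be the union of this bijection and the identity on $F_i$. We define $e$
on $F_i\cup F_j$ so that it extends both $e^i$ and $e^j$.
\begin{itemize}
\item For $\xi\leq\delta$ let $e_\xi(u,v)=e^i_\xi(\tau u,\tau v)$.
\item For $\xi>\delta$, both $e^i_\xi$ and $e^j_\xi$ give distance $1$ to
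distinct points of $R$. Let $e_\xi$ be their usual amalgam, that is, for
$x\in F_i\setminus R$ and $y\in F_j\setminus R$ put
\[e_\xi(x,y)=\min\big(\{1\}\cup\{e^i_\xi(x,w)+e^j_\xi(w,y):w\in R\}\big).\]
\end{itemize}
Each $e_\xi$ is a pseudometric. Clause $(\boxplus)_2$ is clear for levels up
to $\delta$. If $\xi\leq\zeta$ and $\delta<\zeta$, it follows from
\[e_\xi(x,y)\leq e_\xi(x,w)+e_\xi(w,y)\leq e^i_\zeta(x,w)+e^j_\zeta(w,y).\]
For $(\boxplus)_3$, suppose that $x\in F_i\setminus R$, $y\in F_j\setminus R$
and $e_\xi(x,y)<1$. If $\xi\leq\delta$, then $\xi<\rho(x,y)$ by the choice of
$i,j$. Otherwise $e^i_\xi(x,w)<1$ for some $w\in R$, so
$\xi<\rho(x,w)\leq\rho(x,y)$.
\end{proof}

\begin{theorem}
\label{force}
The forcing notion $\bbP$ is ccc and it adds a real-valued Kurepa family.
\end{theorem}

\begin{proof}
The ccc is immediate from Lemma \ref{amalg}. Suppose that a condition forces
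that $d_\delta$ is not separable. Then there are an extension $p$ of it, a
rational $r>0$ and names $\dot x_i$ (for $i<\omega_1$) such that $p$ forces
$d_\delta(\dot x_i,\dot x_j)>r$ for $i\neq j$. Choose $p_i\supseteq p$
forcing $\dot x_i=x_i$. By Lemma \ref{amalg}, for some $i\neq j$ the set
\[p_i\cup p_j\cup\big\{\big(\delta,x_i,x_j,(-1,r)\big)\big\}\]
is a condition, which is absurd. So every $d_\delta$ is separable. In view of
$(\boxplus)_3$, the generic system is as in \ref{forms}(c).
\end{proof}

\section{Convexity and the absence of new branches}
We now show that, past a suitable initial part, $\bbP$ adds no branches to
trees of height $\omega_1$.

\begin{definition}
An ordinal $\alpha<\omega_2$ is {\em good\/} if $\cf(\alpha)=\omega_1$ and
$\alpha=M\cap\omega_2$ for some $M\prec H(\omega_3)$ with $\omega_1\subseteq
M$ and $\rho\in M$. We put
$\bbP_\alpha=\{p\in\bbP:\supp(p)\subseteq\alpha\}$.
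\end{definition}

Good ordinals are unbounded in $\omega_2$. For the rest of this section we
fix a good $\alpha$, witnessed by $M$.

\begin{definition}
\label{copy}
Let $c\subseteq\omega_2\setminus\alpha$ be finite and let $\delta<\omega_1$.
Every map defined on $c$ will be extended by the identity on $\alpha$.
\begin{enumerate}
\item A map $\pi:c\longrightarrow\alpha$ is a {\em $\delta$--copy of $c$\/}
if for all distinct $u,v\in\alpha\cup c$ with $\rho(u,v)\leq\delta$ we have
\[\pi u\neq\pi v\quad\mbox{ and }\quad\rho(\pi u,\pi v)\leq\rho(u,v).\]
\item A $\delta$--copy $\pi$ of $c$ {\em covers\/} a finite set $p$ of
demands if $\supp(p)\subseteq\alpha\cup c$ and all levels in $p$ are at most
$\delta$. In that case we put
\[p^\pi=\{(\xi,\pi x,\pi y,I):(\xi,x,y,I)\in p\}.\]
\end{enumerate}
\end{definition}

Copies are used through the following consequence of $(\boxplus)_3$.
\begin{enumerate}
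\item[$(\circledast)$] If $\pi$ is a $\delta$--copy of $c$, $e$ is a system
on $\alpha$, $u,v\in\alpha\cup c$ are distinct and
$\rho(u,v)\leq\xi\leq\delta$, then $e_\xi(\pi u,\pi v)=1$.
\end{enumerate}

\begin{lemma}
\label{fresh}
Let $F\subseteq\omega_2$ be finite, $c\subseteq F\setminus\alpha$ and
$\delta<\omega_1$. There is a one-to-one $\delta$--copy $\sigma$ of $c$ such
that $\sigma[c]\cap F=\emptyset$ and
\begin{enumerate}
\item[(a)] $\rho(\sigma u,\sigma v)=\rho(u,v)$ for all $u,v\in
(F\cap\alpha)\cup c$,
\item[(b)] $\rho(\sigma\beta,y)>\delta$ for all $\beta\in c$ and $y\in
F\setminus\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{rhobasic}(1) and $\cf(\alpha)=\omega_1$, there is $\gamma<\alpha$
above $F\cap\alpha$ and above every $x<\alpha$ such that
$\rho(x,y)\leq\delta$ for some $y\in F\setminus\alpha$. The set in Lemma
\ref{few} belongs to $M$ and has size at most $\aleph_1$, so it is included
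in $M$. Thus $\rho(\cdot,\beta)\rest\gamma\in M$ for $\beta\in c$. By
elementarity there are distinct $\sigma\beta\in\alpha\setminus\gamma$ such
that for $\beta,\beta'\in c$,
\[\rho(\cdot,\sigma\beta)\rest\gamma=\rho(\cdot,\beta)\rest\gamma\quad
\mbox{ and }\quad\rho(\sigma\beta,\sigma\beta')=\rho(\beta,\beta').\]
This gives (a), and (b) holds because $\sigma\beta\geq\gamma$. Finally, if
$x<\alpha$, $\beta\in c$ and $\rho(x,\beta)\leq\delta$, then $x<\gamma$. So
$x\neq\sigma\beta$ and $\rho(x,\sigma\beta)=\rho(x,\beta)$. Hence $\sigma$ is
a $\delta$--copy.
\end{proof}

The next lemma places a new copy halfway between $c$ and a given copy.

\begin{lemma}
\label{mid}
Let $e$ be a system on $\omega_2$ satisfying $s\in\bbP$, let
$c\subseteq\omega_2\setminus\alpha$ be finite, and let $\delta<\omega_1$.
Suppose that $\pi$ is either a $\delta$--copy of $c$ or the identity on $c$.
Then there are a $\delta$--copy $\sigma$ of $c$ and a system $e'$ on
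$\omega_2$ satisfying $s$ such that
\begin{enumerate}
\item[(a)] $e'_\xi(\sigma u,\sigma v)=\frac12\big(e_\xi(u,v)+e_\xi(\pi u,\pi
v)\big)$ for $\xi\leq\delta$ and $u,v\in(\supp(s)\cap\alpha)\cup c$,
\item[(b)] $e'_\delta(\beta,\sigma\beta)=e'_\delta(\sigma\beta,\pi\beta)=
\frac12e_\delta(\beta,\pi\beta)$ for $\beta\in c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\supp(s)\cup c\cup\pi[c]$ and take $\sigma$ from Lemma \ref{fresh}.
Let $\tau_0,\tau_1:F\cup\sigma[c]\longrightarrow F$ be the identity on $F$,
with $\tau_0(\sigma\beta)=\beta$ and $\tau_1(\sigma\beta)=\pi\beta$. For
$\xi\leq\delta$ put
\[e'_\xi(x,y)=\tfrac12\big(e_\xi(\tau_0x,\tau_0y)+e_\xi(\tau_1x,\tau_1y)
\big).\]
For $\xi>\delta$ let $e'_\xi$ agree with $e_\xi$ on $F$, and put each point
of $\sigma[c]$ at distance $1$ from all other points. Then $e'$ agrees with
$e$ on $F$, and $(\boxplus)_1$, $(\boxplus)_2$, (a) and (b) are clear.

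Clause $(\boxplus)_3$ needs checking only when $\xi\leq\delta$ and one of the
two points is in $\sigma[c]$. By \ref{fresh}(a,b), such a pair with
$\rho$--value at most $\xi$ has the form $\sigma u,\sigma v$, where
$u,v\in(F\cap\alpha)\cup c$ are distinct and $\rho(u,v)\leq\xi$. Then
$e_\xi(u,v)=1$. Also $e_\xi(\pi u,\pi v)=1$, trivially or by
$(\circledast)$. So the average is $1$. Now extend $e'$ to $\omega_2$ by
\ref{easy}(1).
\end{proof}

\begin{lemma}
\label{quot}
\begin{enumerate}
\item Suppose that a $\delta$--copy $\pi$ covers a finite set $p$ of demands.
Every system on $\alpha$ satisfying $p^\pi$ extends to a system satisfying
$p$.
\item $\bbP_\alpha$ is a complete subforcing of $\bbP$.
\item Let $H_\alpha\subseteq\bbP_\alpha$ be generic, and let $z$ be the
system on $\alpha$ which it determines. For a finite set $p$ of demands the
following are equivalent:
\begin{enumerate}
\item[(i)] $p\in\bbP/H_\alpha$;
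\item[(ii)] $p^\pi\in H_\alpha$ for some $\delta$ and some $\delta$--copy
$\pi$ covering $p$;
\item[(iii)] in some generic extension of $V[H_\alpha]$, $z$ extends to a
system satisfying $p$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
(1)\quad Let $z$ be the given system and let $c=\dom(\pi)$. On $\alpha\cup c$
put $e_\xi(u,v)=z_\xi(\pi u,\pi v)$ for $\xi\leq\delta$. For $\xi>\delta$,
extend $z_\xi$ by putting each point of $c$ at distance $1$ from all other
points. By $(\circledast)$ this is a system, and it satisfies $p$.
\medskip

\noindent (2)\quad Let $p\in\bbP$. Apply Lemma \ref{mid} to $p$, the identity
on $\supp(p)\setminus\alpha$ and a large $\delta$. We get a $\delta$--copy
$\sigma$ covering $p$ with $p^\sigma\in\bbP_\alpha$. By (1), every extension
of $p^\sigma$ in $\bbP_\alpha$ is compatible with $p$. Compatibility in
$\bbP_\alpha$ agrees with compatibility in $\bbP$, since it is witnessed by
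unions.
\medskip

\noindent (3)\quad If $q\in\bbP_\alpha$ is compatible with $p\in\bbP$, then
the argument for (2) applied to $p\cup q$ gives a condition $(p\cup
q)^\sigma=p^\sigma\cup q$. So (i) implies (ii) by genericity. By (1), (ii)
implies (iii). A system as in (iii) satisfies $p\cup q$ for every $q\in
H_\alpha$, so all these sets are conditions, and (i) follows.
\end{proof}

If a copy is close to $c$, then we can move $c$ onto it at the price of a
uniformly small change in the whole system. The following lemma, with the
same proof, holds in every generic extension.

\begin{lemma}
\label{move}
Let $e$ be a system on $\omega_2$, let $\pi$ be a $\delta$--copy of $c$, and
let $r>0$. Suppose that $e_\delta(\beta,\pi\beta)\leq r$ for all $\beta\in
c$. Then there is a system $e'$ on $\omega_2$ such that
\begin{enumerate}
\item[(a)] $e'$ agrees with $e$ on $\alpha$ at all levels,
\item[(b)] $e'_\xi(u,v)=e_\xi(\pi u,\pi v)$ for $u,v\in\alpha\cup c$ and
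$\xi\leq\delta$,
\item[(c)] $|e'_\xi(u,v)-e_\xi(u,v)|\leq 2r$ for all $u,v,\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each level $\xi$ we give each point $u$ a position $\tau_\xi u$ and a
weight $m_\xi(u)$:
\[\big(\tau_\xi u,m_\xi(u)\big)=\begin{cases}
(u,0)&\mbox{if }u<\alpha,\\
(\pi u,0)&\mbox{if }u\in c\mbox{ and }\xi\leq\delta,\\
(u,r)&\mbox{otherwise.}\end{cases}\]
Put $e'_\xi(u,u)=0$, and for $u\neq v$ let
\[e'_\xi(u,v)=\min\big(1,\ e_\xi(\tau_\xi u,\tau_\xi v)+m_\xi(u)+m_\xi(v)
\big).\]
This is a pseudometric, and (a) and (b) are clear. Each point is either moved
by at most $r$ or given a weight of at most $r$, so (c) holds.

Positions and weights change only when we pass from a level at most $\delta$
to a level above $\delta$. There a point of $c$ moves by at most $r$, as
measured at the lower level, and it gains weight $r$. By the triangle
inequality no distance decreases, so $(\boxplus)_2$ holds.

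For $(\boxplus)_3$, let $u\neq v$ and $\rho(u,v)\leq\xi$. If $\xi>\delta$ or
$u,v\notin c$, then $e'_\xi(u,v)\geq e_\xi(u,v)=1$. If $\xi\leq\delta$ and
$u,v\in\alpha\cup c$, use $(\circledast)$. In the remaining case we have
$\xi\leq\delta$ and, say, $u\in c$ and $v\notin\alpha\cup c$. Then
$e_\xi(\pi u,v)+r\geq e_\xi(u,v)=1$.
\end{proof}

\begin{theorem}
\label{nobranch}
Assume that
\begin{enumerate}
\item $H_\alpha\subseteq\bbP_\alpha$ is generic over $V$ and
$\bbQ=\bbP/H_\alpha$,
\item $Z$ is a (possibly trivial) generic extension of $V[H_\alpha]$ with the
same $\omega_1$, and $\bbQ$ is ccc in $Z$,
\item $H\subseteq\bbQ$ is generic over $Z$.
\end{enumerate}
If $b\in Z[H]$ is a function from $\omega_1$ to the ordinals and $b\rest j\in
Z$ for all $j<\omega_1$, then $b\in Z$.
\end{theorem}

\begin{proof}
We work in $Z$, and ``forces'' refers to $\bbQ$. Every $\bbQ$--generic filter
is $\bbP$--generic over $V$ and meets $\bbP_\alpha$ in $H_\alpha$. In
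particular, if $s\in\bbQ$ and $D\in V$ is dense among the extensions of $s$
in $\bbP$, then some extension of $s$ lies in $D\cap\bbQ$.

Let $p_*\in\bbQ$ force that $\dot b$ is a function from $\omega_1$ to the
ordinals whose proper initial segments lie in $Z$. For a $\delta$--copy $\pi$
covering $p$ and a rational $r>0$, put
\[N(p,\pi,\delta,r)=p^\pi\cup\big\{\big(\delta,\beta,\pi\beta,(-1,r)\big):
\beta\in\dom(\pi)\big\}.\]
These demands say that $p$ would hold after a movement by less than $r$. Call
a condition $q\in\bbQ$ {\em $r$--stable\/} if
\begin{enumerate}
\item[$(\heartsuit)_r$] whenever $p\in\bbQ$ extends $q$ and forces $\dot
b(\nu)=k$, and $\pi$ is a $\delta$--copy covering $p$, every member of $\bbQ$
which includes $q\cup N(p,\pi,\delta,r)$ forces $\dot b(\nu)=k$.
\end{enumerate}

\begin{claim}
\label{cl1}
Every extension $p_0\in\bbQ$ of $p_*$ has an extension which is $r$--stable
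for some $r>0$.
\end{claim}

\begin{proof}[Proof of the Claim]
For $j<\omega_1$ choose $q_j\supseteq p_0$ in $\bbQ$ forcing $\dot b\rest
j=b_j$, where $b_j\in Z$. By density there are $q^+_j\supseteq q_j$ in $\bbQ$
and a rational $r_j>0$ with this property: for each $(\xi,x,y,I)\in q_j$
there is $(\xi,x,y,I')\in q_j^+$ such that $I$ contains every real within
$2r_j$ of a point of $I'$. Fix $r$ such that $J=\{j:r_j=r\}$ is uncountable.
Since $\bbQ$ is ccc, some $q\supseteq p_0$ forces that $q^+_j$ belongs to the
generic filter for uncountably many $j\in J$. We show that $q$ is
$r$--stable.

Let $p,\nu,k,\pi,\delta$ be as in $(\heartsuit)_r$. Let $H'$ be any
$\bbQ$--generic filter over $Z$ containing $q\cup N(p,\pi,\delta,r)$, and let
$d$ be its generic system. Pick $j\in J$ such that $j>\nu$ and $q^+_j\in H'$.
Apply Lemma \ref{move} to $d$, $\pi$ and $r$, getting a system $e'$. It
agrees with $d$ on $\alpha$. It satisfies $p$ by \ref{move}(b), because $d$
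satisfies $p^\pi$. It satisfies $q_j$ by \ref{move}(c), because $d$ satisfies
$q_j^+$. By Lemma \ref{quot}(3), $p\cup q_j\in\bbQ$, and therefore
$b_j(\nu)=k$. Since $q_j\in H'$, the value of $\dot b(\nu)$ in $Z[H']$ is
$k$.
\end{proof}

\begin{claim}
\label{cl2}
An $r$--stable condition is $2r$--stable.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $q$ be $r$--stable. Suppose that $p\in\bbQ$ extends $q$ and forces $\dot
b(\nu)=k$, and that $\pi$ is a $\delta$--copy of $c$ covering $p$. It is
enough to show that every $s_0\in\bbQ$ including $q\cup N(p,\pi,\delta,2r)$
has an extension forcing $\dot b(\nu)=k$. Consider the set of demands
\[p_1=q\cup N(p,\pi,\delta,r).\]
As $q\subseteq p$, every $\delta$--copy $\sigma$ of $c$ covers $p_1$, and
\begin{align*}
N(p_1,\sigma,\delta,r)=q^\sigma\cup p^\pi
&\cup\big\{\big(\delta,\sigma\beta,\pi\beta,(-1,r)\big):\beta\in c\big\}\\
&\cup\big\{\big(\delta,\beta,\sigma\beta,(-1,r)\big):\beta\in c\big\}.
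\end{align*}

Argue in $V$ for a moment. Let $s\in\bbP$ extend $s_0$, let $e$ be a system
on $\omega_2$ satisfying $s$, and take $\sigma,e'$ from Lemma \ref{mid}. The
system $e$ satisfies both $q$ and $q^\pi\subseteq p^\pi$. Intervals are
convex, so $e'$ satisfies $q^\sigma$ by \ref{mid}(a). It satisfies $p^\pi$,
since $p^\pi\subseteq s$. It satisfies the other demands displayed above by
\ref{mid}(b), since $e_\delta(\beta,\pi\beta)<2r$. Thus $s\cup
N(p_1,\sigma,\delta,r)\in\bbP$.

By density, there are $s_1\supseteq s_0$ in $\bbQ$ and a $\delta$--copy
$\sigma$ of $c$ such that $N(p_1,\sigma,\delta,r)\subseteq s_1$. Then
$p_1^\sigma\in\bbQ\cap\bbP_\alpha=H_\alpha$, so $p_1\in\bbQ$ by Lemma
\ref{quot}(3). Now use $(\heartsuit)_r$ twice. Applied to $p$ and $\pi$, it
shows that $p_1$ forces $\dot b(\nu)=k$. Applied to $p_1$ and $\sigma$, it
shows that $s_1$ does too.
\end{proof}

Now let $\dot b$ be a name for $b$, with $p_*\in H$. By the two Claims, some
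$q\in H$ is $r$--stable for a rational $r>1$. We assert that for all $\nu$
and $k$,
\[b(\nu)=k\quad\Leftrightarrow\quad\mbox{some $p\in\bbQ$ with $p\supseteq q$
forces }\dot b(\nu)=k.\]
The implication from left to right is clear. Conversely, given such a $p$,
Lemma \ref{quot}(3) provides a $\delta$--copy $\pi$ covering $p$ with
$p^\pi\in H_\alpha$. All distances are at most $1$, so the generic system
satisfies $q\cup N(p,\pi,\delta,r)$. This condition is therefore in $H$, and
it forces $\dot b(\nu)=k$. The displayed equivalence defines $b$ in $Z$.
\end{proof}

\section{Conclusions and Questions}

\begin{theorem}
\label{main}
Assume $V=L$ and let $\kappa$ be the least inaccessible cardinal. There is a
generic extension in which $\kappa=\omega_2$ and
\begin{enumerate}
\item there is a real-valued Kurepa family,
\item every ccc forcing notion of size at most $\aleph_1$, including the
trivial one, forces that there are no weak Kurepa trees.
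\end{enumerate}
\end{theorem}

\begin{proof}
Let $G\subseteq\bbM_\kappa$ be generic and let $W=V[G]$. By a theorem of
Jensen \cite{Jn72}, $\square_{\omega_1}$ holds whenever $\omega_2$ is not
Mahlo in $L$. So it holds in $W$, and Sections 3 and 4 apply with $W$ as the
ground model. Let $H\subseteq\bbP$ be generic over $W$. By Theorem
\ref{force}, $W[H]$ has the same cardinals as $W$ and satisfies (1).

For (2), let $\dot\bbS$ be a $\bbP$--name which is forced to be a ccc partial
order on a subset of $\omega_1$. Let $K$ be generic over $W[H]$ for its
interpretation $\bbS$, and let $T\in W[H][K]$ be a tree of height $\omega_1$
on the set $\omega_1$. By the ccc, nice names for $\bbS$ and $T$ involve only
$\aleph_1$ conditions. So for some good $\alpha$ we may assume that
$\dot\bbS$ is a $\bbP_\alpha$--name and that $T$ belongs to
\[Z=W[H_\alpha][K],\quad\mbox{ where }H_\alpha=H\cap\bbP_\alpha.\]
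The iteration $\bbP_\alpha*\dot\bbS$ is ccc and has a dense subset of size
$\aleph_1$. By Lemma \ref{small}, $T$ has at most $\aleph_1$ branches in $Z$.

Let $\bbQ=\bbP/H_\alpha$. In $W[H_\alpha]$ the forcing $\bbQ$ is ccc and
forces that $\bbS$ is ccc. Hence $\bbQ\times\bbS$ is ccc there, and $\bbQ$
remains ccc in $Z$. By the product lemma, $H$ is $\bbQ$--generic over $Z$ and
$Z[H]=W[H][K]$. A proper initial segment of a branch of $T$ is determined by
one node, so it belongs to $Z$. By Theorem \ref{nobranch}, every branch of
$T$ in $W[H][K]$ is already in $Z$. Thus $T$ is not a weak Kurepa tree.
\end{proof}

\begin{corollary}
The following statements are equiconsistent over ZFC.
\begin{enumerate}
\item There is an inaccessible cardinal.
\item There is a real-valued Kurepa family, but there are no weak Kurepa
trees.
\item There are no real-valued Kurepa families.
\end{enumerate}
\end{corollary}

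\begin{proof}
From a model of (1), Theorem \ref{main} gives a model of (2) and Proposition
\ref{silver} gives a model of (3). Each of (2) and (3) implies that there are
no Kurepa trees, and hence that $\omega_2$ is inaccessible in $L$.
\end{proof}

\begin{corollary}
Relative to an inaccessible cardinal, the following statement is independent
of ZFC together with the non-existence of Kurepa trees.
\begin{quotation}
If $X$ is a Banach space of density $\aleph_1$ and $Y$ is a closed subspace
of $X^*$ whose restriction to every separable subspace of $X$ is separable,
then $Y$ has density at most $\aleph_1$.
\end{quotation}
\end{corollary}

\begin{proof}
By Proposition \ref{forms}, it holds in the model of Proposition \ref{silver}
and fails in the model of Theorem \ref{main}. Neither model has Kurepa trees.
\end{proof}

Weak Kurepa trees exist under CH, so the continuum hypothesis fails in our
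model. For ordinary Kurepa trees we see no such obstacle.

\begin{problem}
Is it consistent with CH that there is a real-valued Kurepa family but no
Kurepa tree?
\end{problem}

The proof of Claim \ref{cl1} needs the quotient $\bbP/H_\alpha$ to stay ccc,
which a long ccc iteration need not respect.

\begin{problem}
Under ${\rm MA}_{\aleph_1}$, does every real-valued Kurepa family give rise
to a weak Kurepa tree?
\end{problem}

Finally, suppose that adding one random real creates a Kurepa tree, and let
$\dot b_x$ (for $x<\omega_2$) be names for distinct branches. The
probabilities of the events $\dot b_x(\xi)\neq\dot b_y(\xi)$ form
pseudometrics as in \ref{forms}(c), and each of them embeds isometrically
into $L_1$.

\begin{problem}
If there is a real-valued Kurepa family, must there be a sequence as in
\ref{forms}(c) all of whose terms embed isometrically into $L_1$?
\end{problem}

\end{document}
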